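\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\capa}{\operatorname{cap}}

\title{\bf Random walk on half-planar Boltzmann maps:\\ Recurrence for all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the half-planar bipartite Boltzmann map is almost surely recurrent for every admissible sequence of face weights, with no moment or regularity assumption. This includes the uniform infinite half-planar $2p$-angulations and the maps with large faces, and it solves in the bipartite setting a problem of Angel and Ray. The proof rests on a general criterion: a translation invariant half-planar map is recurrent as soon as the walk can travel a distance $s$ along the boundary before it meets a vertex of degree $C\log s$. We check this condition by peeling the map along the walk.
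\end{abstract}

\section*{Introduction}

This paper is about the simple random walk on random planar maps with an infinite boundary. We show that it is recurrent on the half-planar Boltzmann maps, whatever the weights given to the faces. We first describe the model.

Our maps are rooted at an oriented edge. The face on the right of this edge is the \emph{external face}, its degree is the \emph{perimeter} of the map, and its contour is the \emph{boundary}. The boundary need not be simple. Given a non-zero sequence $\q=(q_k)_{k\ge1}$ of non-negative numbers, a finite bipartite planar map $m$ receives the weight
\[
w_\q(m)=\prod_{f\text{ inner face of }m} q_{\deg(f)/2}.
\]
Let $W^{(\ell)}$ be the total weight of the maps of perimeter $2\ell$, with $W^{(0)}=1$ for the one-vertex map. The sequence $\q$ is \emph{admissible} if these numbers are finite. Dividing by $W^{(\ell)}$ then gives the Boltzmann law $\PP^{(\ell)}$. As $\ell\to\infty$ these laws converge, in the local topology, to a law $\PP^{(\infty)}$, see \cite[Chapter 6]{Cur}. A map with this law is the \emph{half-planar $\q$-Boltzmann map}. The choice $q_k=\frac1{12}\mathbf 1_{k=2}$ gives the uniform infinite half-planar quadrangulation (UIHPQ) of \cite{CM}. Suitable heavy-tailed weights give the half-planar versions of the maps with large faces of \cite{LGM}.

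\begin{thm}[Main result]\label{main}
For every admissible weight sequence $\q$, the half-planar $\q$-Boltzmann map is almost surely recurrent.
\end{thm}

Budd and Curien \cite{BuC} also constructed half-planar Boltzmann maps with a simple boundary. In the critical dilute phase, which contains the uniform $2p$-angulations, these are obtained from $\PP^{(\infty)}$ by pruning finite pieces off the boundary. Recurrence passes to subgraphs, so we get:

\begin{cor}\label{simple}
For every critical dilute weight sequence, the half-planar Boltzmann map with a simple boundary is almost surely recurrent. In particular, for every $p\ge2$ the uniform infinite half-planar $2p$-angulation is almost surely recurrent, with a general or a simple boundary.
\end{cor}

For maps of the full plane, recurrence follows from a general principle. Benjamini and Schramm \cite{BS} proved that local limits of finite planar graphs of bounded degree, rooted at a uniform vertex, are recurrent. Gurel-Gurevich and Nachmias \cite{GN} replaced bounded degrees by an exponential tail for the degree of the root, and Bj\"ornberg and Stef\'ansson \cite{BjS} applied this to Boltzmann maps. The principle says nothing about $\PP^{(\infty)}$, since the root is forced to lie on the boundary, which typically carries a vanishing fraction of the vertices.

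Half-planar maps have therefore been treated one model at a time. Angel and Ray \cite{AR} proved recurrence of the uniform half-planar triangulation by cutting it into independent layers and extending it to a map of the plane. They expected the argument to adapt to related models, and they left the recurrence of more general half-planar maps as an open problem \cite[Section 7]{AR}. Baur and Richier \cite{BR} treated subcritical quadrangulations, which are tree-like. Budzinski and Leh\'ericy \cite{BL} treated the uniform half-planar map with unconstrained degrees through its self-duality, and obtained a logarithmic resistance bound as well.

We deduce Theorem \ref{main} from a general principle for maps rooted on their boundary. Call \emph{half-planar map} an infinite connected graph with finite degrees, drawn in the plane without crossings or accumulation points, with exactly one unbounded face, and rooted on the contour of this face. We index the corners of the unbounded face by $\ZZ$ in contour order. The vertex at corner $i$ is denoted by $v_i$, and $\rho=v_0$ is the origin of the root edge. Let $\theta$ be the shift that moves the root by one step along the boundary. A random half-planar map $M$ is \emph{stationary} if $\theta M$ has the law of $M$. The half-planar Boltzmann map is half-planar in this sense, because it has one end and one infinite face \cite[Chapter 6]{Cur}. It is stationary because each $\PP^{(\ell)}$ is invariant under re-rooting along the boundary.

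Write $\mathbf P_M$ for the law of the simple random walk $(X_m)_{m\ge0}$ on $M$ started from $\rho$, and $\tau(A)$ for its hitting time of a set $A$. For an integer $s\ge2$ and a constant $C>0$, put
\[
B_s=\{v_j:\ |j|\ge s\},\qquad U_s=\{v:\ \deg(v)>C\log s\}.
\]

\begin{thm}[Recurrence criterion]\label{criterion}
Let $M$ be a stationary half-planar map. Almost surely, if there is a $C>0$ such that
\begin{equation}\label{hyp}
\liminf_{s\to\infty}\ \mathbf P_M\big(\tau(B_s)<\tau(U_s)\big)>0,
\end{equation}
then $M$ is recurrent.
\end{thm}

No Markov property, ergodicity or bipartiteness is assumed here. With bounded degrees the criterion becomes a dichotomy.

\begin{cor}\label{bounded}
Let $M$ be a stationary half-planar map with bounded degrees. Almost surely, either $M$ is recurrent or the walk visits the boundary only finitely many times.
\end{cor}

Here is an outline of the argument. We turn the map into a Riemann surface and send it conformally onto the upper half-plane, so that the boundary corners become consecutive intervals of the real line. Among $s$ consecutive intervals, most are much shorter than their union. This gives a bound of order $1/\log s$ on a degree-weighted capacity between $\rho$ and the far boundary on \emph{one} side of $\rho$. A second use of stationarity shows that, for infinitely many $s$, the bound holds on \emph{both} sides. As long as degrees stay below $C\log s$, we obtain test functions of bounded energy whose gradients tend weakly to zero. Under \eqref{hyp} they cannot coexist with a current of finite energy.

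To check \eqref{hyp} for Boltzmann maps we reveal the map along the walk, a technique introduced by Benjamini and Curien \cite{BC}. The perimeter of the unexplored region varies as a one-dimensional random walk whose law does not depend on the order of exploration. Within a number of steps polynomial in $s$, this forces the walker onto $B_s$. It does not tell us on which side, and this is why the two-sided bound is needed.

Several ingredients have well-known ancestors. Averaging over the position of the root in a conformal embedding is the idea of \cite{BS}, and it was carried over from circle packings to Riemann surfaces by Gill and Rohde \cite{GR}. Playing a logarithmic resistance against logarithmic degrees is the idea of \cite{GN}.

Section \ref{peeling} contains everything that is specific to Boltzmann maps and ends with the estimate behind \eqref{hyp} (Proposition \ref{reach}). The surface is built in Section \ref{surface}, and the two-sided capacity bound (Proposition \ref{both}) is proved in Section \ref{capacity}. The theorems follow in Section \ref{proofs}. Section \ref{comments} discusses the limits of the method.

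\section{Peeling of half-planar maps}\label{peeling}

Throughout this section $\q$ is a fixed admissible sequence and $M$ has law $\PP^{(\infty)}$. Constants may depend on $\q$.

\subsection{The Markov property}

\paragraph{Enumeration.} The following facts can be found in \cite[Chapters 3 and 5]{Cur}, see also \cite{BBG,Bud}. Set
\[
\psi(r)=r-\sum_{k\ge1}\binom{2k-1}{k}q_kr^k .
\]
The equation $\psi(r)=1$ has a positive solution. Let $R$ be the smallest one and let $c=4R$. Write $W_\bullet^{(\ell)}$ for the total weight of the maps of perimeter $2\ell$ with a distinguished vertex. Then
\begin{equation}\label{enum}
W_\bullet^{(\ell)}=\binom{2\ell}{\ell}R^\ell,\qquad
W^{(\ell)}=\binom{2\ell}{\ell}\int_0^R r^\ell\psi'(r)\,dr,\qquad
\frac{W^{(\ell+1)}}{W^{(\ell)}}\xrightarrow[\ell\to\infty]{}c .
\end{equation}
The formulas
\[
\nu(k-1)=q_kc^{k-1}\quad(k\ge1),\qquad \nu(-k-1)=2W^{(k)}c^{-k-1}\quad(k\ge0)
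\]
define a probability measure on $\ZZ$. Finally, let $h(\ell)=4^{-\ell}\binom{2\ell}{\ell}$ for $\ell\ge0$ and $h(\ell)=0$ for $\ell<0$. Then
\begin{equation}\label{harmonic}
\sum_{j\in\ZZ}\nu(j)h(\ell+j)=h(\ell)\qquad\text{for all }\ell\ge1 .
\end{equation}

\paragraph{Explorations.} We use the edge-by-edge version, due to Budd \cite{Bud}, of the peeling process of Angel \cite{Ang}. View a map as a collection of polygons, its faces, whose sides are matched in pairs to form the edges. An exploration of $M$ starts from the external face alone and reveals one edge per step. A side of a discovered face is \emph{free} if its partner is not yet known. The free sides bound the \emph{holes} of the surface built so far. One hole is bounded by a bi-infinite sequence of free sides, and the others by cycles of even length. The map $M$ is recovered by gluing into each hole a map of the same perimeter.

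To \emph{peel} a free side is to reveal its partner. There are two cases.
\begin{itemize}
\item The partner belongs to a new face, of degree $2k$. The other $2k-1$ sides of this face replace the peeled side on the boundary of the hole.
\item The partner is a free side of the same hole. The hole then splits in two. A resulting hole of perimeter $0$ is a vertex all of whose edges are known.
\end{itemize}
The side to be peeled is always chosen as a function of what has been revealed and of auxiliary random variables independent of $M$. Let $\mathcal F_t$ be generated by these variables and the first $t$ steps.

\begin{known}[{Spatial Markov property, \cite[Chapters 4 and 6]{Cur}}]
Given $\mathcal F_t$, the maps filling the holes are independent. Their law is $\PP^{(p)}$ for a hole of perimeter $2p$ and $\PP^{(\infty)}$ for the infinite hole. The next step has the following conditional law.
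\begin{itemize}
\item A side of the infinite hole uncovers a new face of degree $2k$ with probability $\nu(k-1)$. It is matched with a side on its left, with $2k$ free sides in between, with probability $\nu(-k-1)/2$. The same holds on its right.
\item A side of a hole of perimeter $2p$ is matched with a prescribed one of its neighbours with probability $W^{(p-1)}/W^{(p)}$.
\end{itemize}
\end{known}

\subsection{The step distribution}

We do not assume that the tails of $\nu$ are regular. Polynomial bounds hold for all weights, and they will be enough.

\begin{lemma}\label{tails}
Under $\PP^{(\ell)}$ the expected number of vertices is at most $(\ell+1)(\ell+2)$. Moreover, there are $c_1,c_2>0$ such that
\[
c_1x^{-3/2}\ \le\ \nu\big((-\infty,-x]\big)\ \le\ c_2x^{-1/2}\qquad\text{for all }x\ge1 .
\]
\end{lemma}

\begin{proof}
The function $\psi$ is concave, vanishes at $0$ and first reaches $1$ at $R$. Hence $\psi'\ge0$ on $[0,R]$ and $\psi'(0)\ge1/R$. Since $\psi'$ is concave too, $\psi'(r)\ge(1-r/R)/R$. Inserting this in \eqref{enum} gives the first inequality in
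\[
\frac{W_\bullet^{(\ell)}}{(\ell+1)(\ell+2)}\ \le\ W^{(\ell)}\ \le\ \frac{W_\bullet^{(\ell)}}{\ell+1}.
\]
The second holds because, by Euler's formula, a bipartite map of perimeter $2\ell$ has at least $\ell+1$ vertices. The expected number of vertices is $W_\bullet^{(\ell)}/W^{(\ell)}$, which proves the first claim. As $W_\bullet^{(k)}c^{-k}=h(k)$ is of order $k^{-1/2}$, the mass $\nu(-k-1)$ lies between constant multiples of $k^{-5/2}$ and $k^{-3/2}$. Summing over $k$ proves the second claim.
\end{proof}

\begin{lemma}\label{descent}
Let $(S_t)_{t\ge0}$ be a random walk started from $0$ with step law $\nu$. Then
\[
\PP\Big(\min_{t\le s^8}S_t\ge-s\Big)=O(s^{-2}).
\]
\end{lemma}

\begin{proof}
We use the function $H(\ell)=2\ell h(\ell)$ of \cite{Bud}. It vanishes for $\ell\le0$, is of order $\sqrt\ell$ for $\ell\ge1$, and satisfies $H(\ell+1)-H(\ell)=h(\ell)$ on $\ZZ$. By \eqref{harmonic}, the difference $\sum_j\nu(j)H(\ell+j)-H(\ell)$ does not depend on $\ell\ge1$. At $\ell=1$ it equals
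\[
\sum_{k\ge1}q_kc^{k-1}\,2k\,h(k)-1=-\psi'(R)\le0 .
\]
Let $Z_t=s+1+S_t$. It follows that $H(Z_t)$, stopped when $Z$ first becomes non-positive, is a non-negative supermartingale. So $Z$ reaches $[s^5,\infty)$ before that time with probability at most $H(s+1)/H(s^5)=O(s^{-2})$.

If this does not happen and $\min_{t\le s^8}S_t\ge-s$, then $Z$ stays in $[1,s^5)$ for $s^8$ steps. None of these steps is then $\le -s^5$. By Lemma \ref{tails} this has probability at most $(1-c_1s^{-15/2})^{s^8}\le e^{-c_1\sqrt s}$.
\end{proof}

\subsection{Degrees met by an exploration}

Let $x$ be a vertex of the explored surface that lies on a hole, just after a free side $a$. To \emph{complete} $x$, we repeatedly peel the free side that currently follows $a$ on its hole, until it gets matched with $a$. Each of these steps reveals a new edge at the vertex of $M$ corresponding to $x$. At the end $x$ lies on no hole, so all the edges at this vertex are known.

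Turning around a vertex is the usual way to bound its degree. The next lemma is a variant of the degree estimates in \cite[Section 3]{AR}. Put
\[
\varepsilon=\inf_{p\ge1}W^{(p-1)}/W^{(p)} .
\]
By \eqref{enum} we have $0<\varepsilon\le1/c=\nu(-1)/2$.

\begin{lemma}\label{degrees}
For every exploration and all integers $N,d\ge1$, the probability that one of the first $N$ revealed edges has an endpoint of degree larger than $d$ in $M$ is at most $2N(1-\varepsilon)^d$.
\end{lemma}

\begin{proof}
Fix $t\le N$ and one of the two ends $x$ of the side peeled at step $t$. Let $D$ be the number of edges of $M$ at $x$ that are still unrevealed after step $t-1$. Consider the exploration that makes the same first $t-1$ steps and then completes $x$. The completion takes exactly $D$ steps. By the Markov property, each of them is the last with conditional probability at least $\varepsilon$. Hence $\PP(D>d)\le(1-\varepsilon)^d$.

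Suppose that a vertex $v$ of degree larger than $d$ is an endpoint of one of the first $N$ edges, and let $t$ be the first step that reveals an edge at $v$. For this $t$ and one of the two ends, $D=\deg(v)>d$. A union bound over the $2N$ choices concludes.
\end{proof}

\subsection{Peeling along the walk}

We now adapt the exploration of \cite{BC} to our setting.

\paragraph{The algorithm.}
\begin{quote}
The walker starts at $\rho$. If its position lies on a hole, this vertex is completed. The walker then uses an auxiliary random variable to pick uniformly one of the edges at its position, crosses it, and starts again.
\end{quote}

\paragraph{Interpretation.} Given $M$, the successive positions form a simple random walk. Every revealed edge is incident to the current position of the walker. A vertex $v$ triggers at most $\deg(v)$ peeling steps, all during the first visit to $v$.

Call a step a \emph{pioneer step} if the peeled side lies on the infinite hole. Any other step reveals an edge of a finite map filling a hole that was cut off at an earlier pioneer step. The walk visits infinitely many vertices, so there are almost surely infinitely many pioneer steps. For the $t$-th one, put $\xi_t=k-1$ if it uncovers a face of degree $2k$, and $\xi_t=-k-1$ if it cuts off a hole of perimeter $2k$. In the second case let $V_t$ be the number of vertices of the map filling that hole, and otherwise let $V_t=0$. By the Markov property the $\xi_t$ are independent with law $\nu$, and given $\xi_t=-k-1$ the filling map has law $\PP^{(k)}$. We write $S_t=\xi_1+\dots+\xi_t$.

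\begin{lemma}\label{forced}
If $S_t<-s$, then the walker is in $B_s$ at one of the first $t$ pioneer steps.
\end{lemma}

\begin{proof}
Call the side of the external face between corners $j$ and $j+1$ \emph{distant} if $j\ge s$ or $j+1\le-s$. Both endpoints of a distant side are in $B_s$. Initially, the boundary of the infinite hole consists of two rays of distant sides separated by a middle part of $2s$ sides. A pioneer step that matches no distant side leaves the two rays intact and changes the length of the middle part by twice its increment $\xi$. If none of the first $t$ pioneer steps matched a distant side, the middle part would have length $2s+2S_t<0$, which is absurd. So one of them reveals an edge with both endpoints in $B_s$, and the walker is at one of these endpoints.
\end{proof}

\begin{proposition}\label{reach}
With $C=67/\varepsilon$ in the definition of $U_s$, we have
\[
\mathbb E\Big[1-\mathbf P_M\big(\tau(B_s)<\tau(U_s)\big)\Big]=O(s^{-2}).
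\]
\end{proposition}

\begin{proof}
Let $n=s^8$, $d=\lfloor C\log s\rfloor$ and $N=d(n+n^8)$. We claim that each of the following events fails with probability $O(s^{-2})$:
\begin{itemize}
\item[(a)] $S_t<-s$ for some $t\le n$;
\item[(b)] $V_1+\dots+V_n\le n^8$;
\item[(c)] all endpoints of the first $N$ revealed edges have degree at most $d$.
\end{itemize}
For (a) this is Lemma \ref{descent}. For (b), Lemma \ref{tails} gives
\[
\PP\Big(\min_{t\le n}\xi_t<-n^3\Big)\le c_2n^{-1/2}
\quad\text{and}\quad
\mathbb E\Big[\sum_{t\le n}V_t\mathbf 1_{\xi_t\ge-n^3}\Big]\le n\cdot n^3(n^3+1),
\]
so by Markov's inequality (b) fails with probability $O(n^{-1/2})$. For (c), Lemma \ref{degrees} gives the bound $2N(1-\varepsilon)^d=O(s^{64}\log s\cdot s^{-67})$.

Assume that the three events hold. By (a) and Lemma \ref{forced}, there is a time $m$ such that $X_m\in B_s$ and one of the first $n$ pioneer steps is made at time $m$. It remains to see that $X_0,\dots,X_m$ all have degree at most $d$.

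Suppose not, and let $m'\le m$ be the first time with $\deg(X_{m'})>d$. A vertex that triggers a peeling step before time $m'$ is either the position of the walker at one of the first $n$ pioneer steps, or a vertex of a map filling a hole cut off at one of these steps. By (b) there are at most $n+n^8$ such vertices. Each has degree at most $d$, so at most $N$ edges are revealed before time $m'$. The walker reaches $X_{m'}$ through one of these edges, unless $m'=0$, in which case $X_{m'}$ is an endpoint of the very first revealed edge. Both cases contradict (c).
\end{proof}

\section{A Riemann surface built from the map}\label{surface}

In this section $M$ is an arbitrary deterministic half-planar map, with vertex set $V$. The open upper half-plane is denoted by $\HH$.

\subsection{Gluing and uniformization}

Draw a short pendant edge, called \emph{leg $i$}, in corner $i$ of the external face. Let $d_v$ be the number of half-edges and legs at the vertex $v$. Degrees are always counted without the legs, so that
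\[
\deg(v)\le d_v\le2\deg(v).
\]
Take a copy $D_v$ of the closed unit disc for each $v$. Cut its boundary into $d_v$ arcs of equal length, and assign them in cyclic order to the half-edges and legs at $v$. For each edge of $M$, glue the arcs of its two half-edges by the orientation-reversing map that is affine in the angles. The arcs of the legs are left unglued. We call the result $\Sigma$.

The corners of an inner face of $M$ become a single interior point of $\Sigma$. Topologically, $\Sigma$ is a thickening of the graph with the inner faces filled in. It is thus a closed half-plane, whose boundary is the concatenation of the arcs of the legs, in order.

The logarithm identifies $D_v$ minus its centre with a flat half-cylinder of circumference $d_v$. The gluings then become isometries between unit segments. Away from the centres, $\Sigma$ is therefore flat with isolated cone points. The usual power charts at these points make $\Sigma$ a bordered Riemann surface, in which each open disc keeps its conformal structure.

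\begin{lemma}\label{unif}
There are an increasing sequence $(x_i)_{i\in\ZZ}$ with $x_i\to+\infty$ as $i\to+\infty$, and a continuous injection $\varphi:\Sigma\to\HH\cup\mathbb R$, conformal or anticonformal in the interior, that maps the arc of leg $i$ onto $I_i=[x_i,x_{i+1}]$ for every $i$.
\end{lemma}

\begin{proof}
The double of $\Sigma$ along its boundary is a simply connected non-compact Riemann surface. It is thus conformally equivalent to $\mathbb C$ or to $\HH$. It carries an anticonformal involution whose fixed set is the boundary of $\Sigma$. After a change of coordinates, this involution is the reflection in the real axis in the first case, and in the imaginary axis in the second.

In the first case $\Sigma$ is identified with $\HH\cup\mathbb R$. In the second it is identified with $\{z\in\HH:\operatorname{Re}z\ge0\}$, which $z\mapsto-\bar z^2$ sends onto $\HH\cup(0,\infty)$. If the arcs appear in decreasing order, compose with $z\mapsto-\bar z$ in the first case and with $z\mapsto1/\bar z$ in the second.
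\end{proof}

\subsection{Back to the graph}

For $f:V\to\mathbb R$, define the degree-weighted energy
\[
\mathcal E_*(f)=\sum_{e=\{u,v\}}\frac{(f(u)-f(v))^2}{\deg(u)+\deg(v)},
\]
where the sum runs over the edges of $M$. For $i\in\ZZ$ and $s\ge1$, let $\capa_i^+(s)$ be the smallest $\eta\ge0$ for which some $f:V\to[0,1]$ satisfies
\begin{equation}\label{defcap}
\mathcal E_*(f)\le\eta,\qquad
f(v_i)^2\le\eta\sqrt{\deg(v_i)},\qquad
(1-f(v_j))^2\le\eta\sqrt{\deg(v_j)}\ \text{ for all }j\ge i+s .
\end{equation}
Define $\capa_i^-(s)$ in the same way with $j\le i-s$.

By compactness of $[0,1]^V$, the minimum is attained, and \eqref{defcap} can be satisfied if and only if its restriction to every finite ball can. In particular, these capacities are measurable functions of $M$. They are non-increasing in $s$, and $\capa^\pm_i(s)$ is the value of $\capa^\pm_0(s)$ for the map $\theta^iM$.

\begin{lemma}\label{test}
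Let $K>1$ and let $y_i$ be the midpoint of $I_i$. If all the intervals $I_j$ with $j\ge i+s$ are at distance at least $K|I_i|/2$ from $y_i$, then
\[
\capa_i^+(s)\le\frac{\pi}{\log K}.
\]
The same holds for $\capa_i^-(s)$ with the intervals $I_j$, $j\le i-s$.
\end{lemma}

\begin{proof}
Consider the function
\[
F(z)=\min\Big(1,\ \frac{\log_+\big(2|z-y_i|/|I_i|\big)}{\log K}\Big).
\]
It equals $0$ on $I_i$ and $1$ on the intervals $I_j$ in the statement. Its Dirichlet integral over $\HH$ is $\pi/\log K$. Let $E_v$ be the Dirichlet integral of $F\circ\varphi$ over $D_v$. By conformal invariance,
\begin{equation}\label{total}
\sum_v E_v\le\frac\pi{\log K}.
\end{equation}
Let $f(v)\in[0,1]$ be the mean of $F\circ\varphi$ over the circle $\partial D_v$. For an arc $\alpha$, let $F_\alpha$ be its mean over $\alpha$. Two glued arcs have the same mean, since the gluing is affine.

Fix $v$ and let $(b_n)_{n\in\ZZ}$ be the Fourier coefficients of $F\circ\varphi$ on $\partial D_v$, so that $b_0=f(v)$. The Dirichlet principle gives $2\pi\sum_n|n||b_n|^2\le E_v$. By Jensen's inequality and Parseval's identity,
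\begin{equation}\label{allarcs}
\frac1{d_v}\sum_{\alpha\subset\partial D_v}(F_\alpha-f(v))^2\le\sum_{n\ne0}|b_n|^2\le\frac{E_v}{2\pi}.
\end{equation}
For a single arc we can do better. The mean of $z^n$ over $\alpha$ has modulus at most $\min(1,d_v/(\pi|n|))\le(d_v/(\pi|n|))^{1/4}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{onearc}
(F_\alpha-f(v))^2\le\frac{E_v}{2\pi}\sqrt{\frac{d_v}{\pi}}\sum_{n\ne0}|n|^{-3/2}
\le\frac{3\sqrt{d_v}}{2\pi}E_v\le E_v\sqrt{\deg(v)} .
\end{equation}
Applied to the arcs of the legs, \eqref{onearc} and \eqref{total} give the last two conditions in \eqref{defcap} with $\eta=\pi/\log K$.

For an edge $\{u,v\}$ with arc $\alpha$, the Cauchy--Schwarz inequality gives
\[
\frac{(f(u)-f(v))^2}{d_u+d_v}\le\frac{(F_\alpha-f(u))^2}{d_u}+\frac{(F_\alpha-f(v))^2}{d_v}.
\]
We sum over the edges and use \eqref{allarcs}, \eqref{total} and $d_v\le2\deg(v)$. This yields $\mathcal E_*(f)\le1/\log K$, so the first condition holds as well.
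\end{proof}

\section{Capacity estimates}\label{capacity}

From now on $M$ is a stationary half-planar map, and we abbreviate $\capa_0^\pm$ to $\capa^\pm$. The points $x_i$ will only be used for a fixed realization of $M$. Stationarity is applied to the capacities, so no measurable choice of $\varphi$ is needed.

\subsection{One side at every scale}

\begin{lemma}\label{oneside}
For every $s\ge2$,
\[
\PP\Big(\min\big(\capa^+(s),\capa^-(s)\big)>\frac{2\pi}{\log s}\Big)\le s^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $L=x_s-x_0$. All but at most $\sqrt s$ of the indices $i\in\{0,\dots,s-1\}$ satisfy $|I_i|\le L/\sqrt s$. Take such an $i$. The midpoint of $I_i$ is at distance at least $L/2\ge\sqrt s\,|I_i|/2$ from $x_s$ or from $x_0$. The intervals $I_j$ with $j\ge i+s$ lie to the right of $x_s$, and those with $j\le i-s$ lie to the left of $x_0$. By Lemma \ref{test} with $K=\sqrt s$, one of $\capa_i^+(s)$ and $\capa_i^-(s)$ is at most $2\pi/\log s$.

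Hence at most $\sqrt s$ of the maps $M,\theta M,\dots,\theta^{s-1}M$ belong to the event in the statement. We conclude by taking expectations.
\end{proof}

\subsection{Each side at some scales}

Lemma \ref{oneside} leaves open the possibility that the good side is always the same one. We now rule this out. If the right side were never good, the intervals would shrink so fast towards the right that their lengths would be summable.

\begin{lemma}\label{eachside}
Almost surely, $\capa^+(s)\le4\pi/\log s$ for infinitely many $s$. The same holds for $\capa^-$.
\end{lemma}

\begin{proof}
The mirror image of $M$ is also stationary, so it suffices to treat $\capa^+$. Fix $s_*\ge2$, and let $G$ be the event that $\capa^+(s)>4\pi/\log s$ for all $s\ge s_*$. We must show that $\PP(G)=0$.

By Birkhoff's ergodic theorem, the set $J=\{i\ge0:\theta^iM\in G\}$ almost surely has a density $\delta$, equal to the conditional probability of $G$ given the invariant $\sigma$-field. This conditional probability is almost surely positive on $G$. It is therefore enough to reach a contradiction for a realization with $0\in J$ and $\delta>0$.

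Let $i\in J$ and $s\ge s_*$. The conclusion of Lemma \ref{test} fails for $K=s^{1/4}$, so $x_{i+s}-y_i<s^{1/4}|I_i|/2$. Consequently
\begin{equation}\label{slow}
x_{i+s}-x_i\le s^{1/4}|I_i|\qquad\text{for all }i\in J\text{ and }s\ge s_* .
\end{equation}
Let $t$ be large. By \eqref{slow} with $i=0$, the intervals $I_0,\dots,I_{t-1}$ have total length at most $t^{1/4}|I_0|$. At least $\delta t/2$ of their indices belong to $J$. So there is an $i\in J$ with $i<t$ and $|I_i|\le2\delta^{-1}t^{-3/4}|I_0|$. Using \eqref{slow} at this $i$, we get
\[
x_{2t}-x_t\le x_{i+2t}-x_i\le(2t)^{1/4}|I_i|\le4\delta^{-1}|I_0|\,t^{-1/2}.
\]
Summing over $t=2^k$ shows that $(x_j)$ is bounded above. This contradicts Lemma \ref{unif}.
\end{proof}

\subsection{Both sides at once}

\begin{proposition}\label{both}
Almost surely, there are infinitely many $s$ such that
\[
\max\big(\capa^+(s),\capa^-(s)\big)\le\frac{16\pi}{\log s}.
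\]
\end{proposition}

\begin{proof}
Let $s_k=2^{2^k}$, so that $\log s_k=2\log s_{k-1}$. Say that $k$ is \emph{right-good} if $\capa^+(s_k)\le8\pi/\log s_k$, and \emph{left-good} if $\capa^-(s_k)\le8\pi/\log s_k$. By Lemma \ref{oneside} and the Borel--Cantelli lemma, every large $k$ is good on at least one side.

If $s_{k-1}<s\le s_k$ and $\capa^+(s)\le4\pi/\log s$, then $k$ is right-good by monotonicity. By Lemma \ref{eachside} there are thus infinitely many right-good indices, and likewise infinitely many left-good ones.

Take an arbitrarily large right-good $k$, and let $k'\ge k$ be the first left-good index. If $k'=k$, then $s_k$ has the required property. Otherwise $k'-1$ is not left-good, so it is right-good, and
\[
\capa^+(s_{k'})\le\capa^+(s_{k'-1})\le\frac{8\pi}{\log s_{k'-1}}=\frac{16\pi}{\log s_{k'}} .
\]
In this case $s_{k'}$ has the required property.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

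\subsection{The recurrence criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix a realization of $M$ that satisfies the conclusion of Proposition \ref{both}, and a constant $C$ for which \eqref{hyp} holds. Let $p>0$ be smaller than the $\liminf$ in \eqref{hyp}. Suppose that $M$ is transient. Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$, and write $\nabla f(e)=f(e^+)-f(e^-)$. Norms and scalar products are those of $\ell^2$ over the edges. Below, $s$ tends to infinity along the values given by Proposition \ref{both}, and $\eta_s=16\pi/\log s$.

\medskip\noindent\emph{The test functions.} Let $f_s$ be the maximum of two functions that realize $\capa^+(s)$ and $\capa^-(s)$. By \eqref{defcap},
\begin{equation}\label{fs}
\mathcal E_*(f_s)\le2\eta_s,\qquad f_s(\rho)\to0,\qquad
\sup_{B_s\setminus U_s}(1-f_s)^2\le\eta_s\sqrt{C\log s}\to0 .
\end{equation}
Put $a_s(e)=\nabla f_s(e)$ if neither endpoint of $e$ is in $U_s$, and $a_s(e)=0$ otherwise. Then
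\[
\|a_s\|^2\le2C\log s\cdot\mathcal E_*(f_s)\le64\pi C .
\]
For each fixed edge we also have $a_s(e)^2\le2\eta_s(\deg(e^-)+\deg(e^+))\to0$. Hence $a_s$ tends weakly to $0$ in $\ell^2$.

\medskip\noindent\emph{The currents.} The sets $B_s\cup U_s$ decrease with $s$, and they do not contain $\rho$ when $s$ is large. Let $\Lambda_s$ be the ball of radius $r_s$ around $\rho$ with $B_s\cup U_s$ removed, and let $T_s$ be the exit time of the walk from $\Lambda_s$. By \eqref{hyp} we can choose increasing radii $r_s$ such that, for all large $s$,
\begin{equation}\label{exit}
\mathbf P_M\big(X_{T_s}\in B_s\setminus U_s\big)\ge p .
\end{equation}
The sets $\Lambda_s$ are finite and increasing. Let $g_s(v)$ be the expected number of visits to $v$ strictly before $T_s$, divided by $\deg(v)$. This Green function vanishes outside $\Lambda_s$, and $\langle\nabla g_s,\nabla u\rangle=u(\rho)$ for every function $u$ supported in $\Lambda_s$. For $s<s'$ it follows that
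\[
\|\nabla g_{s'}-\nabla g_s\|^2=g_{s'}(\rho)-g_s(\rho).
\]
By transience, the increasing sequence $g_s(\rho)$ is bounded. So $\nabla g_s$ converges in norm. Since $a_s$ is bounded and tends weakly to $0$, we conclude that
\begin{equation}\label{zero}
\langle\nabla g_s,a_s\rangle\to0 .
\end{equation}

\medskip\noindent\emph{The contradiction.} Up to time $T_s$, the walk crosses an edge $e$ on average $g_s(e^-)$ times in the positive direction and $g_s(e^+)$ times in the negative direction. Also $X_m\notin U_s$ for $m<T_s$. Therefore
\[
-\langle\nabla g_s,a_s\rangle
=\mathbf E_M\Big[\sum_{m<T_s}\big(f_s(X_{m+1})-f_s(X_m)\big)\mathbf 1_{X_{m+1}\notin U_s}\Big].
\]
The sum telescopes. It equals $f_s(X_{T_s})-f_s(\rho)$ if $X_{T_s}\notin U_s$, and $f_s(X_{T_s-1})-f_s(\rho)$ otherwise. As $f_s\ge0$, we deduce from \eqref{exit} and \eqref{fs} that
\[
-\langle\nabla g_s,a_s\rangle\ \ge\ p\inf_{B_s\setminus U_s}f_s-f_s(\rho)\ \longrightarrow\ p .
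\]
This contradicts \eqref{zero}, so $M$ is recurrent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
With bounded degrees, $U_s$ is empty for large $s$. Suppose that $M$ is transient and that the walk visits the boundary infinitely often with probability $p>0$. On that event it almost surely visits infinitely many distinct boundary vertices, so it hits every $B_s$. Thus \eqref{hyp} holds, and by Theorem \ref{criterion} such maps form a null set.
\end{proof}

\subsection{Boltzmann maps}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C=67/\varepsilon$. By Proposition \ref{reach}, the sum over $s\ge2$ of the quantities $1-\mathbf P_M(\tau(B_s)<\tau(U_s))$ has finite expectation. Its terms therefore tend to $0$ almost surely, which gives \eqref{hyp}. The half-planar Boltzmann map is stationary, so Theorem \ref{criterion} applies.
\end{proof}

\section{Comments and open problems}\label{comments}

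\paragraph{Stationarity is not enough.} Tile the hyperbolic plane by regular right-angled pentagons, and keep the tiles on one side of a line made of edges. The result is a shift-invariant half-planar map with bounded degrees, and it is transient. So \eqref{hyp} cannot be dropped, and both alternatives of Corollary \ref{bounded} occur.

\paragraph{Resistance growth.} The uniform half-planar map of \cite{BL} is a subgraph of the graph formed by one diagonal in each face of the UIHPQ with a simple boundary. Rerouting each diagonal along two sides of its face turns a flow of finite energy on the former into one on the latter. Corollary \ref{simple} thus implies the recurrence statement of \cite{BL}. It does not imply their logarithmic bound, and our proof gives no rate of growth for the resistance. Is the resistance from $\rho$ to distance $r$ at least of order $\log r$ for every admissible $\q$?

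\paragraph{Other half-planar maps.} Theorem \ref{main} does not cover Boltzmann maps with faces of odd degree, nor the maps with a simple boundary that \cite{BuC} constructs in the dense phase. Sections \ref{surface} and \ref{capacity} apply to any stationary half-planar map, so in both cases what remains is to prove \eqref{hyp}. We expect Section \ref{peeling} to extend to odd faces with the help of \cite{Bud}, but we have not carried this out. It would also be interesting to prove \eqref{hyp} for maps weighted by a statistical mechanics model, where an exploration along the walk no longer has independent steps.

\end{document}
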